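\documentclass{amsart}
\usepackage{amssymb,mathrsfs}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\numberwithin{equation}{section}
\def\R{\mathbb R}
\def\p{\partial}
\def\E{\mathcal E}
\def\A{\mathcal A}
\def\Z{\mathcal Z}
\def\C{\mathcal C}
\newcommand{\ip}[2]{\langle #1,#2\rangle}

\begin{document}

\title[Curve shortening flow of acausal curves]{Curve shortening flow of acausal curves with one spacelike codimension}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study the curve shortening flow of closed spacelike curves in $\R^{2,k}$, for every $k\ge1$, with no convexity assumption. A curve which shrinks to a round point must become acausal, and we prove that the converse holds generically. In any family of acausal curves moving in a spacelike normal direction, almost every member shrinks to a round point, and such curves are open and dense among acausal curves. Moreover, every acausal curve which is star-shaped in a spacelike sense shrinks to a round point. These analogues of Grayson's theorem extend the one-dimensional case of a theorem of Andrews and Zhou.
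\end{abstract}

\maketitle

\section{Introduction}

Convex hypersurfaces of Euclidean space shrink to round points under mean curvature flow, by the theorems of Huisken \cite{H84} and Gage--Hamilton \cite{GH}. For plane curves, Grayson \cite{G} showed that embeddedness is enough.

In pseudo-Euclidean space a solution can also break down because its tangent becomes null. Lambert and Lotay \cite{LL} studied submanifolds whose normal space is timelike. Andrews and Zhou \cite{AZ} allowed one spacelike normal direction, and proved that compact spacelike-convex $n$-submanifolds of $\R^{n+1,k}$ shrink to round points. For $n=1$ their hypothesis is that the curvature vector is everywhere spacelike and the turning number is one. Hu and Ma \cite{HM} gave another proof for curves. They also showed that a curve with a one-to-one convex projection either shrinks to a round point or has tangents approaching the null cone, and that both cases occur. Entire graphs are treated in \cite{VZ}.

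In this paper we remove convexity in the case $n=1$. A closed spacelike curve $F:S^1\to\R^{2,k}$ is \emph{acausal} if $F(y)-F(x)$ is spacelike for all $x\ne y$. This is the counterpart of embeddedness, and it puts no restriction on the causal character of the curvature vector $H$. We say that a maximal solution $F:S^1\times[0,T)\to\R^{2,k}$ of curve shortening flow (CSF), or its initial curve, \emph{shrinks to a round point} if for some point $P$ the curves $(F(\cdot,t)-P)/\sqrt{2(T-t)}$ converge smoothly, after reparameterisation, to an embedding onto the unit circle of a spacelike plane. Our main result is the following.

\begin{theorem}\label{main}
Let $F_0^\lambda:S^1\to\R^{2,k}$ be a smooth family of acausal closed spacelike curves, with $\lambda$ in an interval. Suppose that the normal part of $\p_\lambda F_0^\lambda$ is everywhere spacelike. Then $F_0^\lambda$ shrinks to a round point for all $\lambda$ outside a closed set of Lebesgue measure zero.
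\end{theorem}

Every acausal curve belongs to such a family. Consequently acausality is the optimal hypothesis, up to a nowhere dense set.

\begin{corollary}\label{dense}
In the $C^\infty$ topology, the curves which shrink to a round point form an open and dense subset of the closed spacelike curves which are acausal at some time of their evolution. In particular, an open and dense set of acausal curves shrink to round points.
\end{corollary}

There is also a large explicit class with no exceptions. We call $F$ \emph{spacelike-star-shaped} if, for some point $P$, the normal part $(F-P)^\perp$ is everywhere spacelike.

\begin{theorem}\label{star}
Every acausal, spacelike-star-shaped closed curve in $\R^{2,k}$ shrinks to a round point. Conversely, a solution which shrinks to a round point is eventually acausal and spacelike-star-shaped.
\end{theorem}

This class contains the spacelike-convex curves of turning number one: take $P$ to be the centre of mass and use the proof of \cite[Lemma 3.6]{AZ}. It contains every acausal closed curve in the pseudosphere $\ip FF=1$. It also contains every curve
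\[
\theta\mapsto r(\theta)\,(\cos\theta,\sin\theta,u(\theta)),\qquad u:S^1\to\R^k,\quad \|u\|^2+\|u'\|^2<1,
\]
with $r>0$ arbitrary, because the cone over such a curve is the graph of a strict contraction. These curves need not have any convex projection.

The proofs use a \emph{Jacobi field}, that is, a normal field $V$ solving the linearised flow. A Jacobi field which is initially spacelike stays spacelike, and the integral
\[
\E(t)=\int_{S^1}|V|\,ds
\]
is non-decreasing, at a rate which measures the failure of the curve to be planar. The first half of the paper proves the following criterion.

\begin{proposition}\label{criterion}
Let $F$ be a maximal solution of CSF with acausal initial curve, and let $V$ be a spacelike Jacobi field. If $\E$ is bounded, then $F$ shrinks to a round point.
\end{proposition}

For a family of solutions, $\int\E\,d\lambda$ is the area of the annulus they sweep out. In Section \ref{areasec} we compare this area with that of maximal surfaces, and deduce that $\E$ is bounded for almost every $\lambda$.

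Several ingredients are borrowed. The noncollapsing estimate of Section \ref{ncsec} uses the two-point method of Andrews \cite{A}, in the form with null normals introduced in \cite{AZ}. The observation that $H$ can be replaced there by any positive solution of the linearised flow is due, in Euclidean space, to Andrews, Langford and McCoy \cite{ALM}. The maximal surfaces are those of Li \cite{Li}, and the Gauss--Bonnet formula was applied to a maximal disc by Ye and Ma \cite{YM} for a reversed Fenchel inequality. One-sided families are used to study generic Euclidean flows in \cite{CCMS}. Once a curve has become spacelike-convex, we quote \cite{AZ,HM} for the final convergence.

Our results fall short of the full analogue of Grayson's theorem: we do not know whether the exceptional set in Theorem \ref{main} is always empty. We make no claim for $n\ge2$.

\section{Preliminaries}

\subsection{Pseudo-Euclidean space}
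We write $\R^{2,k}=\R^2\oplus\R^k$, with $\ip\cdot\cdot$ positive on the first factor and negative on the second. A vector $u$ is spacelike if $\ip uu>0$, and then $|u|=\sqrt{\ip uu}$. On a negative definite subspace we put $|u|_-=\sqrt{-\ip uu}$. The Euclidean norm in these coordinates is $\|\cdot\|$, and ``projection'' means projection to the first factor.

\begin{lemma}\label{linalg}
If two unit spacelike vectors $u,v$ are orthogonal to a vector $w\neq0$ with $\ip ww\ge0$, then $|\ip uv|\ge1$.
\end{lemma}

\begin{proof}
Otherwise $u,v$ span a spacelike plane, and the orthogonal complement of such a plane is negative definite.
\end{proof}

A normal space of a spacelike curve has signature $(1,k)$, so its spacelike vectors form two open convex cones. Let $\C$ be one of them. A normal vector $U$ lies in $\overline\C$ if and only if $\ip UN\ge0$ for every nonzero null vector $N\in\p\C$. In that case $\ip UN=0$ forces $U=bN$ with $b\ge0$.

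The projection of a spacelike curve is immersed, and its unit normal $\nu_0$ is a spacelike normal field of the original curve. The projection of an acausal curve is embedded, so an acausal curve has turning number one.

\subsection{Evolution equations}
Let $s$ be arclength, $H=F_{ss}$ and $K=\ip HH$, which may have either sign. CSF is the equation $\p_tF=H$, and solutions are always smooth and spacelike. Short time existence, uniqueness and smooth dependence on the initial curve hold as in the Euclidean case \cite{B}. In particular the maximal time is lower semicontinuous. With $\Box=\p_t-\p_s^2$ we have
\begin{equation}\label{basic}
\p_t\,ds=-K\,ds,\qquad \Box F=0,\qquad \Box(u_s)=(\Box u)_s+Ku_s
\end{equation}
for every function $u$.

Let $\nabla$ be the normal connection. A Jacobi field is a normal field satisfying
\begin{equation}\label{jacobi}
\nabla_tV=\nabla_s^2V+\ip VH H .
\end{equation}
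If $F^\lambda$ is a smooth family of solutions, then $V=(\p_\lambda F^\lambda)^\perp$ is a Jacobi field. Indeed, writing $\p_\lambda F=V+aF_s$, one finds
\[
(\p_t\p_\lambda F)^\perp=\nabla_tV+a\nabla_sH,\qquad
(\p_\lambda H)^\perp=\nabla_s^2V+\ip VHH+a\nabla_sH .
\]
Translation in time shows that $H$ is a Jacobi field.

For two points $x,y$ we write $T_x,T_y$ for the unit tangents, $\p_x,\p_y$ for the arclength derivatives, and $\ell$ for the arclength distance. Put
\[
\omega=F(y)-F(x),\qquad D=\ip\omega\omega,\qquad \mathcal L_c=(\p_x+c\,\p_y)^2\quad(c=\pm1).
\]
Direct differentiation gives
\begin{equation}\label{Deq}
(\p_t-\p_x^2-\p_y^2)D=-4,\qquad D_{xy}=-2\ip{T_x}{T_y}.
\end{equation}
Since $D=0$ on the diagonal, the maximum principle shows that the maximal time satisfies
\begin{equation}\label{Tfinite}
T\le\tfrac14\max D(\cdot,\cdot,0).
\end{equation}

\subsection{Quoted results}

\begin{theorem}[\cite{AZ}; see also \cite{HM}]\label{convex}
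A closed spacelike curve in $\R^{2,k}$ with $K>0$ and turning number one shrinks to a round point.
\end{theorem}

\begin{theorem}[{\cite[Theorem 1.1 and Section 2]{Li}}]\label{plateau}
Let $\Omega\subset\R^2$ be a bounded domain with smooth boundary. Let $\varphi:\p\Omega\to\R^k$ be smooth, with $\|\varphi(p)-\varphi(q)\|<\|p-q\|$ for $p\ne q$. Then there is a unique smooth spacelike graph over $\overline\Omega$ with zero mean curvature and boundary values $\varphi$. It has the largest area among smooth spacelike graphs with these boundary values, and its second variation of area is negative definite.
\end{theorem}

We use three facts about plane curves. A closed embedded solution shrinks to a round point \cite{GH,G}. Huisken's monotonicity formula \cite{H90} holds for proper solutions with bounded curvature and linear length growth. The only closed solution of $H=-X^\perp/2$ with turning number one is the circle of radius $\sqrt2$ \cite{AL}. For interior $L^p$, Schauder and weak Harnack estimates for linear parabolic equations we refer to \cite{Lb}.

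\section{Acausal curves}

\subsection{Avoidance}
The following is the argument used in \cite{AZ} to preserve acausality. We need it for unions of curves, and without any assumption on $H$.

\begin{lemma}\label{avoid}
If a finite union of closed solutions is acausal at time $0$, then it is acausal as long as all of them exist.
\end{lemma}

\begin{proof}
Fix a compact time interval $[0,t_1]$. Since the curves are spacelike, there is an open neighbourhood $U$ of the diagonal such that $D>0$ at the off-diagonal points of $\overline U$, for all $t\le t_1$. Let $m>0$ be the minimum of $D$ on the parabolic boundary of $U^c\times[0,t_1]$, and let $0<\varepsilon<m/(2t_1)$.

Suppose that $D+\varepsilon t$ reaches the value $m/2$ for a first time, at $(x,y)\in U^c$. There $\omega$ is spacelike and orthogonal to $T_x$ and $T_y$. By Lemma \ref{linalg} we can choose $c$ with $c\ip{T_x}{T_y}\ge1$. Then \eqref{Deq} gives
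\[
0\ge(\p_t-\mathcal L_c)(D+\varepsilon t)=\varepsilon-4+4c\ip{T_x}{T_y}>0,
\]
a contradiction. Hence $D>0$ on $U^c\times[0,t_1]$.
\end{proof}

\subsection{Spacelike Jacobi fields}
Where $V$ is spacelike we write
\[
V=f\nu,\quad f=|V|,\qquad H=\kappa\nu+\beta,\quad \beta\perp\nu,\qquad \tau=\nabla_s\nu .
\]
Both $\beta$ and $\tau$ lie in the negative definite space $\{F_s,\nu\}^\perp$, and $K=\kappa^2-|\beta|_-^2$.

\begin{lemma}\label{mono}
A Jacobi field which is spacelike at time $0$ stays spacelike. It satisfies
\begin{equation}\label{feq}
\Box f=f(\kappa^2+|\tau|_-^2),\qquad
\E'(t)=\int_{S^1}f\,\big(|\beta|_-^2+|\tau|_-^2\big)\,ds .
\end{equation}
\end{lemma}

\begin{proof}
While $V$ is spacelike, take the inner product of \eqref{jacobi} with $\nu$ and use $\ip{\nabla_s^2\nu}\nu=-\ip\tau\tau=|\tau|_-^2$. This gives the first identity. Hence $\min f$ is non-decreasing, and $V$ stays spacelike. The second identity follows from the first and from $\p_t\,ds=-K\,ds$.
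\end{proof}

\section{Noncollapsing}\label{ncsec}

\subsection{Formulation}
For an acausal curve define
\[
\Upsilon(x,y)=\frac{2\,\omega^{\perp}}{D},
\]
where the normal part is taken at $x$. Numerator and denominator vanish to second order on the diagonal, and $\Upsilon$ extends smoothly with $\Upsilon(x,x)=H(x)$. Given a spacelike normal field $V$, let $\C$ be the cone which contains it. We say that the curve is \emph{noncollapsed with respect to $V$} if
\[
V(x)\pm\Upsilon(x,y)\in\overline\C\qquad\text{for all }x,y .
\]
By compactness this holds for a large constant multiple of any given $V$.

\begin{theorem}\label{nc}
Let $F$ be an acausal solution and $V$ a spacelike Jacobi field. If $F$ is noncollapsed with respect to $V$ at time $0$, then it is so at all later times.
\end{theorem}

\subsection{Geometric implications}
We use noncollapsing only through the following inequalities, which do not depend on a choice of coordinates in $\R^{2,k}$.

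\begin{corollary}\label{nccor}
If a curve is noncollapsed with respect to $V$, then
\begin{equation}\label{ncbounds}
|K|\le f^2,\qquad |4D-D_x^2|\le f(x)^2D^2,\qquad 0\le D\le e^{\E}\ell^2 .
\end{equation}
\end{corollary}

\begin{proof}
Write $\Upsilon=a\nu+w$ with $w\perp\nu$. The hypothesis says that $|a|+|w|_-\le f$, so $|\ip\Upsilon\Upsilon|\le f^2$. This gives the first two bounds, because $\ip\Upsilon\Upsilon=(4D-D_x^2)/D^2$ off the diagonal. For $d=\sqrt D$, the second bound implies $|d_x|\le1+\frac12fd$. Gronwall's inequality along the shorter arc from $y$ to $x$ gives $d\le\ell e^{\E/2}$.
\end{proof}

\subsection{Preservation of noncollapsing}

\begin{proof}[Proof of Theorem \ref{nc}]
Replacing $V$ by $-V$ reverses $\C$, so it suffices to treat $V-\Upsilon$. Let $m(t)$ be the maximum of $\ip\Upsilon N/\ip VN$ over $x$, $y$ and nonzero null normals $N\in\p\C$ at $x$. We show that this ratio has non-positive time derivative at any positive maximum. Then $m'\le0$ at almost every time where $m>0$, and so $m\le1$ is preserved.

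Fix such a maximum $(x,y,N)$, and multiply $V$ by a constant so that $m=1$ at this time. Extend $N$ as a null normal field which is parallel along the curve at this time and has $\nabla_tN=0$. Put $\phi=\ip VN$ and $\zeta=\ip HN$. Then $N_s=-\zeta F_s$ and $N_t=-\zeta_sF_s$, so by \eqref{jacobi}
\[
\Box N=\zeta H,\qquad \Box\phi=\ip VH\zeta,\qquad \Box\zeta=K\zeta .
\]
Since $V-\Upsilon\in\overline\C$ is orthogonal to $N$, we have $V-\Upsilon=bN$ with $b\ge0$. Also $\phi\ge\zeta$, because $V-H\in\overline\C$.

\medskip\noindent\textbf{Case 1}: $x=y$.

The function $\phi-\zeta$ has a zero minimum at $x$, where
\[
\Box(\phi-\zeta)=\ip{V-H}H\zeta=b\zeta^2\ge0 .
\]
Hence $\p_t(\phi-\zeta)\ge0$, as required.

\medskip\noindent\textbf{Case 2}: $x\ne y$.

The function $Z=\frac12\phi D-\ip\omega N$ has a zero minimum at $(x,y)$. There
\[
0=Z_y=\ip{\phi\omega-N}{T_y},\qquad
0=Z_x=\tfrac12\phi_sD-(\phi-\zeta)\ip\omega{T_x}.
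\]
Let $Rv=v-2\ip v\omega\,\omega/D$ be the reflection in $\omega^\perp$. Eliminating $\phi_s$ by the second equation, we obtain
\[
Z_{xy}=\phi_s\ip\omega{T_y}-(\phi-\zeta)\ip{T_x}{T_y}=-(\phi-\zeta)\ip{RT_x}{T_y}
\]
and
\begin{align*}
(\p_t-\p_x^2-\p_y^2)Z&=\tfrac12D\zeta\ip VH-2\phi+2\phi_s\ip\omega{T_x}-\zeta\ip\omega H+2\zeta\\
&=\tfrac12bD\zeta^2+2(\phi-\zeta)\Big(\frac{2\ip\omega{T_x}^2}{D}-1\Big).
\end{align*}
Therefore
\[
(\p_t-\mathcal L_c)Z\ge2(\phi-\zeta)\big(c\ip{RT_x}{T_y}-1\big).
\]
Since $Z=0$, we have $RN=N-\phi\omega$. This nonzero null vector is orthogonal to $RT_x$, and it is orthogonal to $T_y$ because $Z_y=0$. By Lemma \ref{linalg}, the right-hand side is non-negative for a suitable $c$. As $\mathcal L_cZ\ge0$, we conclude that $\p_tZ\ge0$.
\end{proof}

\section{Long time existence}

A bound on $K$ does not bound the vector $H$ in any fixed coordinates. We therefore estimate the scalar function $D$ instead.

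Fix $x_0\in S^1$, lift the solution to the universal cover, and use signed arclength from $x_0$ as the spatial coordinate at each time. In these coordinates
\[
\Box=\p_t-\p_s^2-b\,\p_s,\qquad b(s,t)=\int_0^sK,
\]
and \eqref{Deq} becomes
\begin{equation}\label{Darc}
D_t=D_{xx}+D_{yy}+b(x)D_x+b(y)D_y-4 .
\end{equation}

\begin{proposition}\label{derivs}
Suppose that $|K|\le1$ and $0\le D\le A\ell^2$ on the time interval $[-2,0]$. Then for all $R$ and $m$, the derivatives of $D$ and $K$ of order at most $m$ are bounded for $|x|,|y|\le R$ and $t\in[-1,0]$, by a constant depending only on $A,R,m$.
\end{proposition}

\begin{proof}
Put $G=-\frac12D_{xy}=\ip{T_x}{T_y}$ and $J=G_{xy}=\ip{H(x)}{H(y)}$, so that $K(x)=J(x,x)$. Let $\Delta=\p_x^2+\p_y^2$. Differentiating \eqref{Darc} and using $b_s=K$ gives
\begin{align}
(\p_t-\Delta)G&=b(x)G_x+b(y)G_y+(K(x)+K(y))G,\label{Geq}\\
(\p_t-\Delta)J&=\p_x\big(b(x)J+K(x)G_y\big)+\p_y\big(b(y)J+K(y)G_x\big).\label{Jeq}
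\end{align}
All estimates below are interior estimates in parabolic norms. Note that $|b|\le|s|$, and fix $p>4$.

The $W^{2,1}_p$ estimate for \eqref{Darc} bounds $G$ in $L^p$. The same estimate for \eqref{Geq} then bounds $G_x$, $G_y$ and $J$ in $L^p$. The right-hand side of \eqref{Jeq} is thus the divergence of a field bounded in $L^p$. So $J$, and with it $K$, is bounded in $C^{0,\alpha}$ for some $\alpha>0$.

Suppose that $K$, and hence $b$, is bounded in $C^{m,\alpha}$. The Schauder estimate for \eqref{Geq} bounds $G$ in $C^{m+2,\alpha}$. The right-hand side of \eqref{Jeq} is then the divergence of a field bounded in $C^{m,\alpha}$, so $J$ and $K$ are bounded in $C^{m+1,\alpha}$. By induction all derivatives of $K$ are bounded, and the bounds for $D$ follow from \eqref{Darc}.
\end{proof}

\begin{theorem}[Long time existence]\label{lte}
Under the hypotheses of Proposition \ref{criterion}, $K$ is unbounded on $S^1\times[0,T)$.
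\end{theorem}

\begin{proof}
Multiply $V$ by a constant so that the initial curve is noncollapsed. By Lemma \ref{avoid} and Theorem \ref{nc}, the bounds \eqref{ncbounds} hold at all times, so $0\le D\le A\ell^2$ for a constant $A$. Recall from \eqref{Tfinite} that $T<\infty$.

Suppose that $K$ is bounded. After a rescaling, Proposition \ref{derivs} bounds every $\p_s^mK$ up to time $T$. By \eqref{basic}, $\Box\p_s^mF$ is a linear combination of $\p_sF,\dots,\p_s^mF$ with bounded coefficients. The maximum principle and induction then bound every $\|\p_s^mF\|$. In a fixed parameter $u$ we have $\p_t\log|F_u|=-K$, so $\log|F_u|$ and its derivatives are bounded too. Thus $F(\cdot,t)$ converges smoothly to a spacelike immersion as $t\to T$. The solution extends past $T$, a contradiction.
\end{proof}

\section{Convergence of a subsequence after rescaling}

\subsection{Ancient solutions in the plane}
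For an immersed plane curve $\Gamma$ with unit normal $\mathbf n$, define
\[
\Z(x)=\sup_{\Gamma(y)\ne\Gamma(x)}\frac{2\,|(\Gamma(y)-\Gamma(x))\cdot\mathbf n(x)|}{\|\Gamma(y)-\Gamma(x)\|^2}.
\]
This function dominates the absolute curvature, and $\int\Z\,ds$ is scale invariant. Suppose that two arcs of $\Gamma$ are the graphs of $u_1(\xi)$ and $u_2(\xi)$ over a common interval. Testing with vertical chords gives
\begin{equation}\label{twoarcs}
\int\Z\,ds\ge\int_{\{u_1\ne u_2\}}\frac{2\,d\xi}{|u_1-u_2|}.
\end{equation}

\begin{lemma}\label{liouville}
Let $\Gamma:M\times(-\infty,0]\to\R^2$ be a complete solution of CSF with bounded curvature, and suppose that $\int_M\Z\,ds\le E$ at all times. If $M=\R$, then $\Gamma$ is a line. If $M=S^1$, then $\Gamma$ is a shrinking circle, possibly multiply covered.
\end{lemma}

\begin{proof}
The total absolute curvature is at most $E$. So each time slice is a union of boundedly many Lipschitz graphs. In particular it is proper, and its length in any ball of radius $r$ is at most $C(E)r$.

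If two arcs of a slice meet, write both as graphs near the common point. By \eqref{twoarcs} they coincide there, since otherwise the integral would diverge at an endpoint of a component of $\{u_1\ne u_2\}$. Hence each slice is embedded or covers a closed embedded curve. For $M=\R$ the second alternative would give infinite total curvature. For $M=S^1$ the covering degree is the absolute value of the turning number, so it is constant in time. We may therefore assume that $\Gamma$ is embedded.

If $M=\R$, let $t_0=0$ and let $X_0$ be a point of $\Gamma(\cdot,0)$. If $M=S^1$, continue the solution to its round point $(X_0,t_0)$. Consider
\[
\Theta(t)=\int_M\frac{e^{-\|\Gamma-X_0\|^2/4(t_0-t)}}{\sqrt{4\pi(t_0-t)}}\,ds .
\]
This is bounded and non-increasing. Its limit as $t\to t_0$ is $1$ in the first case and $\sqrt{2\pi/e}>1$ in the second. By the monotonicity formula there are times $t_i\to-\infty$ such that the curves $\Gamma_i=(\Gamma(\cdot,t_i)-X_0)/\sqrt{t_0-t_i}$ satisfy
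\[
\int_{\Gamma_i}\|H+X^\perp/2\|^2e^{-\|X\|^2/4}\,ds\to0 .
\]
Their curvatures are thus locally bounded in $L^2$. A subsequence converges locally in $C^1$ to a finite union, with multiplicities, of complete solutions of $H=-X^\perp/2$. The length bound shows that the Gaussian integrals converge, so this union is not empty.

On such a solution the curvature is a constant multiple of $e^{\|X\|^2/4}$ and is at most $\|X\|/2$ in absolute value. So it is a line through the origin or it is bounded. If a bounded solution occurs, the length bound forces the $\Gamma_i$ to be closed curves of bounded length. Their limit is then closed with turning number one, so it is the circle, and $\Theta(-\infty)=\sqrt{2\pi/e}$.

Otherwise only lines occur. Suppose that two disjoint arcs of $\Gamma_i$ converge to segments through the origin. In suitable coordinates they are graphs over $[-1,1]$ with $u_1\neq u_2$ and $u_1-u_2\to a\xi$, for some $a\in\R$. By Fatou's lemma this contradicts \eqref{twoarcs}. So the limit is a single line, and $\Theta(-\infty)=1$.

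The circle cannot occur when $M=\R$, and by monotonicity the line cannot occur when $M=S^1$. In both cases $\Theta$ is therefore constant, and the solution shrinks self-similarly about $(X_0,t_0)$. For $M=S^1$ it is a circle. For $M=\R$ the curvature stays bounded up to $t_0$, so it vanishes.
\end{proof}

\subsection{The blow-up}

\begin{proof}[Proof of Proposition \ref{criterion}]
Normalise $V$ so that \eqref{ncbounds} holds at all times, and let $E=\lim_{t\to T}\E(t)$. By Theorem \ref{lte} there are points $(x_j,t_j)$ with $t_j\to T$ and
\[
r_j^{-2}:=|K(x_j,t_j)|=\max_{S^1\times[0,t_j]}|K|\to\infty .
\]
Define $F_j(\cdot,t)=r_j^{-1}F(\cdot,t_j+r_j^2t)$ and $V_j(\cdot,t)=r_jV(\cdot,t_j+r_j^2t)$. This scaling preserves $\E$ and \eqref{ncbounds}. Since $\E$ converges, \eqref{feq} gives, for every $R$,
\begin{equation}\label{energy}
\int_{-R}^0\int_{S^1}f_j\big(|\beta_j|_-^2+|\tau_j|_-^2\big)\,ds\,dt\to0 .
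\end{equation}

Use arclength from $x_j$ on the universal cover. By Proposition \ref{derivs}, along a subsequence $D_j$ and $K_j$ converge smoothly on compact sets. We denote the limits, defined for $t\le0$, by $D$ and $K$. They satisfy \eqref{Darc}, $|K|\le1$ and $|K(0,0)|=1$. The lengths $L_j(t)$ are bounded below locally in time, because $D_j$ vanishes on the diagonal with $\p_y^2D_j=2$ and has bounded third derivatives. Since $|\p_t\log L_j|\le1$, we may assume that $L_j(t)$ converges for every $t$, to a limit which is always finite or always infinite.

Let $t_*$ be the supremum of the times at which $K(\cdot,t)\equiv0$, with $t_*=-\infty$ if there are none. Then $t_*<0$.

\medskip\noindent\textbf{Step 1}: For $t>t_*$, $D(\cdot,\cdot,t)$ is the squared distance function of a plane curve.

At any time $t_1>t_*$, the inequality $f_j\ge|K_j|^{1/2}$ bounds $f_j$ from below on some fixed interval, for large $j$. Moreover $f_j$ is a positive supersolution of $\p_t-\p_s^2-b_j\p_s$, with $|b_j|\le|s|$. By the weak Harnack inequality, $f_j$ has a positive lower bound, uniform for large $j$, on each compact subset of $\R\times(t_*,0]$.

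It follows from \eqref{energy} that, along a further subsequence and for almost every $t>t_*$, we have $|\beta_j|_-,|\tau_j|_-\to0$ in $L^2_{\rm loc}(\R)$. At such a time $\kappa_j^2=K_j+|\beta_j|_-^2$ is bounded in $L^1_{\rm loc}$. Complete $F_s,\nu$ by an orthonormal frame $n_1,\dots,n_k$ which is parallel in $\{F_s,\nu\}^\perp$. Omitting the index $j$, we have
\[
(F_s)_s=\kappa\nu+\beta,\qquad \nu_s=-\kappa F_s+\tau,\qquad
(n_\alpha)_s=-\ip{n_\alpha}\beta F_s-\ip{n_\alpha}\tau\nu .
\]
Apply an isometry of $\R^{2,k}$ so that $F_j(0,t)=0$ and the frame is standard at $s=0$. By Gronwall's inequality the frames are locally bounded, and the $\R^k$-components of $F_s$ and $\nu$ tend to zero locally uniformly. So a subsequence of the curves converges to a map $\Gamma(\cdot,t):\R\to\R^2$ with
\[
D(x,y,t)=\|\Gamma(y,t)-\Gamma(x,t)\|^2 .
\]
By the Arzel\`a--Ascoli theorem, such a map exists for every $t\in(t_*,0]$.

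\medskip\noindent\textbf{Step 2}: The curves $\Gamma(\cdot,t)$ can be chosen to move by CSF, and $t_*=-\infty$.

For points $z_0,z_i\in\R$ we have
\[
2\big(\Gamma(x)-\Gamma(z_0)\big)\cdot\big(\Gamma(z_i)-\Gamma(z_0)\big)=D(x,z_0)+D(z_i,z_0)-D(x,z_i).
\]
Hence each $\Gamma(\cdot,t)$ is smooth. Differentiating $D$ on the diagonal shows that it has unit speed and squared curvature $K$, so it is not a line. Choose $z_0,z_1,z_2$ with non-collinear images. In the orthonormal frame which they determine, the same formula shows that $\Gamma$ is smooth in $t$, locally in time.

By \eqref{Darc}, the field $X=\Gamma_t-\Gamma_{ss}-b\Gamma_s$ satisfies
\[
(X(y)-X(x))\cdot(\Gamma(y)-\Gamma(x))=0 .
\]
A triangle is infinitesimally rigid, so $X$ agrees with a Killing field of the plane at $z_0,z_1,z_2$. It then agrees with that field everywhere, since the vectors $\Gamma(x)-\Gamma(z_i)$ span the plane. After composing with a time-dependent rigid motion we have $X=0$. These local solutions are unique up to a fixed isometry, so they fit together on $(t_*,0]$. Up to reparameterisation, $\Gamma$ is a complete solution of CSF with curvature at most $1$.

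The evolution of curvature in the plane gives $K_t\le K_{ss}+bK_s+2K$, with $0\le K\le1$. If $t_*$ were finite, then $K(\cdot,t_*)\equiv0$. Comparison with $\varepsilon e^{7t}(1+s^2)$ would give $K\equiv0$ on $[t_*,0]$, which is false. So $\Gamma$ is ancient.

\medskip\noindent\textbf{Step 3}: $F$ becomes spacelike-convex.

Regard $\Gamma$ as defined on $M=S^1$ if the limiting length is finite, and on $M=\R$ otherwise. For a plane curve we have $4D-D_x^2=4\big((\Gamma(y)-\Gamma(x))\cdot\mathbf n(x)\big)^2$. So \eqref{ncbounds} gives $\Z\le\liminf f_j$, and Fatou's lemma gives $\int_M\Z\,ds\le E$.

Since $K(0,0)\ne0$, Lemma \ref{liouville} shows that $M=S^1$ and that $\Gamma(\cdot,0)$ covers a unit circle. Hence $K_j(\cdot,0)\to1$ uniformly on the whole curve. For large $j$, the curve $F(\cdot,t_j)$ therefore has $K>0$. It has turning number one because it is acausal. Theorem \ref{convex} completes the proof.
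\end{proof}

\section{Area estimate}\label{areasec}

Let $F_0^\lambda$, $\lambda\in[0,1]$, be a family as in Theorem \ref{main}. Assume in addition that any two distinct points $(x,\lambda)$ of $S^1\times[0,1]$ have spacelike separated images. The projections of the curves are then disjoint and nested, and we may assume that they move outwards as $\lambda$ increases.

We call the solutions $F^\lambda$ \emph{leaves}. Let $T_\lambda$ be their maximal times, and let $\E(\lambda,t)$ be the integral associated with the Jacobi field $(\p_\lambda F^\lambda)^\perp$. By Lemma \ref{mono} the limit
\[
\E_*(\lambda)=\lim_{t\to T_\lambda}\E(\lambda,t)\in(0,\infty]
\]
exists.

We add one more leaf $O$, a shrinking circle in $\R^2$ of initial radius $\rho$. Choose $\rho$ so large that $O$ encloses the projections of the other leaves, is spacelike separated from these leaves, and exists longer than all of them. The last condition is possible by \eqref{Tfinite}. By Lemma \ref{avoid}, any two leaves remain jointly acausal, with projections nested in the same order, as long as both exist.

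\begin{proposition}\label{integral}
We have $\displaystyle\int_0^1\E_*(\lambda)\,d\lambda\le\pi\rho^2$.
\end{proposition}

The difficulty is that the leaves become singular at different times, in an unknown order. We deal with this by filling the gaps between surviving leaves with maximal surfaces.

\subsection{Maximal surfaces}
Let $a$ and $b$ be leaves which exist at time $t$, with $a$ inside $b$. Define $\A_{ab}(t)$ to be the area of the annulus between them given by Theorem \ref{plateau}, and put $\A_{aa}=0$. We also allow an empty inner leaf $\varnothing$, which always exists. We define $\A_{\varnothing b}(t)$ to be $2\pi t$ plus the area of the maximal disc bounded by $b$. In particular $\A_{\varnothing O}\equiv\pi\rho^2$.

\begin{lemma}\label{areas}
The following hold whenever the leaves involved exist.
\begin{enumerate}
\item $\A_{ab}(t)$ is non-decreasing in $t$.
\item $\A_{ab}+\A_{bc}\le\A_{ac}$ if $a,b,c$ are ordered from the inside outwards.
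\item If $t<T_\lambda$ for all $\lambda\in[\lambda',\lambda'']$, then $\int_{\lambda'}^{\lambda''}\E(\lambda,t)\,d\lambda\le\A_{\lambda'\lambda''}(t)$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) The maximal surface $S_t$ is unique and its second variation is definite. By the implicit function theorem it depends smoothly on $t$. Its normal bundle is negative definite and its second fundamental form $h$ is trace-free, so its Gauss curvature is $K_S=|h_{11}|_-^2+|h_{12}|_-^2\ge0$.

Let $\mu$ be the outward conormal. The boundary moves with velocity $H$, and its geodesic curvature is $-\ip H\mu$. The first variation and Gauss--Bonnet formulae give
\[
\frac{d}{dt}\operatorname{Area}(S_t)=\int_{\p S_t}\ip H\mu\,ds=\int_{S_t}K_S-2\pi\chi(S_t)\ge-2\pi\chi(S_t).
\]
Here $\chi=0$ for an annulus and $\chi=1$ for a disc.

(2) The union of the two maximal surfaces is the graph of a piecewise smooth map $u$ whose differential has operator norm at most $1-\delta$, for some $\delta>0$. This bound is preserved by mollification. Mollifying near $b$ and patching with a cutoff function gives smooth spacelike graphs with the same boundary values, whose areas converge to the area of the union. Now apply Theorem \ref{plateau}.

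(3) By Lemmas \ref{avoid} and \ref{mono}, the leaves with $\lambda\in[\lambda',\lambda'']$ form a smooth spacelike graph at time $t$. Its area element is $f\,ds\,d\lambda$, so the claim follows from Theorem \ref{plateau}.
\end{proof}

\begin{proof}[Proof of Proposition \ref{integral}]
Divide $[0,1]$ into $N$ equal intervals $I_i=[\lambda_{i-1},\lambda_i]$. Since $T_\lambda$ is lower semicontinuous, it attains a minimum on each of them. Put
\[
t_i=\Big(1-\frac1N\Big)\min_{I_i}T_\lambda,\qquad c_i=\int_{I_i}\E(\lambda,t_i)\,d\lambda .
\]
Let $B$ be a set of consecutive indices, and let $a,b$ be leaves such that all the $I_i$ with $i\in B$ lie between them. We claim that if $a$ and $b$ exist at a time $t$ with $t\ge t_i$ for all $i\in B$, then
\begin{equation}\label{block}
\sum_{i\in B}c_i\le\A_{ab}(t).
\end{equation}

We use induction on the size of $B$, the empty case being trivial. Choose $j\in B$ with $t_j$ largest. The leaves $a$, $\lambda_{j-1}$, $\lambda_j$ and $b$ all exist at time $t_j$. Apply the inductive hypothesis at time $t_j$ to the indices below $j$ and to those above $j$, and apply Lemma \ref{areas}(3) to $I_j$. Parts (2) and (1) of that lemma then give
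\[
\sum_{i\in B}c_i\le\A_{a\lambda_{j-1}}(t_j)+\A_{\lambda_{j-1}\lambda_j}(t_j)+\A_{\lambda_jb}(t_j)\le\A_{ab}(t_j)\le\A_{ab}(t).
\]
This proves \eqref{block}.

Taking $a=\varnothing$ and $b=O$, we obtain $\sum_{i=1}^Nc_i\le\pi\rho^2$. Now fix $\lambda$ and let $N\to\infty$. By lower semicontinuity, the time $t_i$ attached to an interval containing $\lambda$ tends to $T_\lambda$ from below. So $\E(\lambda,t_i)\to\E_*(\lambda)$, and Fatou's lemma gives the result.
\end{proof}

\subsection{Analogues of Grayson's theorem}
A solution which shrinks to a round point is eventually close in $C^2$, after rescaling, to an embedded circle. It is then acausal and spacelike-star-shaped, and it has $K>0$ and turning number one. By Theorem \ref{convex} and continuous dependence, shrinking to a round point is therefore an open condition on the initial curve.

\begin{proof}[Proof of Theorem \ref{main}]
The exceptional set is closed by the remark just made. The map $(x,\lambda)\mapsto F_0^\lambda(x)$ is a spacelike immersion, so nearby distinct points have spacelike separated images. Each curve is acausal, so by compactness the same is true of all distinct points once $\lambda$ is restricted to a short enough interval about any given value. On such an interval Proposition \ref{integral} shows that $\E_*(\lambda)<\infty$ for almost every $\lambda$. For these $\lambda$ the curve shrinks to a round point by Proposition \ref{criterion}. Countably many such intervals cover the parameter interval.
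\end{proof}

\begin{proof}[Proof of Corollary \ref{dense}]
Only density remains to be shown. Suppose that the solution starting from $F_0$ is acausal at time $t_1\ge0$, and let $F^\lambda$ be the solution starting from $F_0+\lambda\nu_0$. Acausality is an open condition, so for small $|\lambda|$ the solution $F^\lambda$ exists and is acausal at time $t_1$. By Lemma \ref{mono}, the field $(\p_\lambda F^\lambda)^\perp$ is spacelike at that time. Theorem \ref{main}, applied to $F^\lambda(\cdot,t_1)$, gives arbitrarily small $\lambda$ for which $F^\lambda$ shrinks to a round point.
\end{proof}

\begin{proof}[Proof of Theorem \ref{star}]
Let $F_0$ be acausal, with $(F_0-P)^\perp$ spacelike. The dilates $P+\lambda(F_0-P)$, $\lambda>0$, satisfy the hypotheses of Theorem \ref{main}, so at least one of them shrinks to a round point. Their evolutions are parabolic rescalings of one another. Hence they all shrink to round points, including $F_0$. The converse was noted at the start of this subsection.
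\end{proof}

\end{document}
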